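\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\iu}{\mathrm i}
\newcommand{\sys}{\operatorname{sys}^{\mathrm{st}}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Stability of complex projective space]{Stable $2$-systoles, scalar curvature and the stability of complex projective space}
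\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study almost equality in the sharp stable $2$-systolic inequality for $\CP^n$. Let $M^{2n}$ be a closed spin$^c$ manifold with $b_2=1$ whose degree-two generator has nonzero top power. Suppose that $\scal\ge 4n(n+1)$ and that the stable $2$-systole is close to $\pi$. Under an arbitrary lower Ricci bound, $M$ is diffeomorphic and Gromov--Hausdorff close to Fubini--Study $\CP^n$. Under a Sobolev bound alone, harmonic spinors define an almost isometric map to $\CP^n$, and the volume and the spectrum converge. Without such a bound stability fails: for odd $n\ge3$, almost extremal metrics on $\CP^n$ can break up into arbitrarily many orbifolds $\CP^n/\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

Every rigidity theorem for scalar curvature raises the question of what happens when equality almost holds. For the three-dimensional positive mass theorem \cite{DS} and for Llarull's theorem \cite{ABK,HZ}, the model geometry reappears once a suitable bad set has been discarded. A lower Ricci bound should give more, as in the differentiable sphere theorems of Colding and Cheeger--Colding \cite{Col96,CC97}.

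\medskip

We address this question for complex projective space. Let $g_\FS$ be the Fubini--Study metric for which lines have area $\pi$, so that $\scal_{g_\FS}=4n(n+1)$ and $\Vol(g_\FS)=\pi^n/n!$. The stable $2$-systole $\sys(M,g)$ is the least mass of a real $2$-cycle representing a non-torsion integral homology class. Cecchini--Hirsch--Zeidler \cite{CHZ} proved that on $\CP^n$
\begin{equation}\label{eq:CHZ}
 \scal_g\ge 4n(n+1)\quad\Longrightarrow\quad \sys(M,g)\le\pi,
\end{equation}
with equality only for $g_\FS$. We say that a closed connected oriented spin$^c$ manifold $M^{2n}$ is of \emph{projective type} if $b_2(M)=1$ and a generator $x$ of $H^2(M;\Z)/\mathrm{torsion}$ satisfies $x^n\ne0$. Examples are all homotopy complex projective spaces and all closed symplectic manifolds with $b_2=1$. Tsiamis \cite[Theorem~1.2]{Tsi} extended \eqref{eq:CHZ} and its equality case to this class.

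Our first result is a differentiable rigidity theorem.

\begin{theoremx}\label{thm:A}
For all $n\ge1$ and $\Lambda,\varepsilon>0$ there is $\delta>0$ with the following property. If $(M^{2n},g)$ is of projective type and
\[
 \Ric_g\ge-\Lambda,\qquad \scal_g\ge4n(n+1),\qquad \sys(M,g)\ge\pi-\delta,
\]
then $M$ is diffeomorphic to $\CP^n$ and $d_{\mathrm{GH}}\bigl((M,g),(\CP^n,g_\FS)\bigr)<\varepsilon$.
\end{theoremx}

\begin{remark}
Almost rigidity of $\CP^n$ under a positive Ricci bound is known for K\"ahler metrics of almost maximal volume \cite{Zha,DSS} or with pinched eigenvalues \cite{CWZ}. Theorem~\ref{thm:A} assumes no complex or symplectic structure and no bound on volume or diameter, and $\Lambda$ may be arbitrarily large. The Ricci bound cannot be omitted: for $n\ge3$, Lemma~\ref{lem:surgery} gives almost extremal metrics on $\CP^n\#(S^3\times S^{2n-3})$.
\end{remark}

The second result involves no curvature hypothesis beyond that of \eqref{eq:CHZ}. Let $\mu$ be the volume measure normalized to total mass one, and let $\bar u=\int u\,d\mu$. For $q>2$ consider the Sobolev inequality
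\begin{equation}\label{eq:Sob}
 \|u-\bar u\|_{L^q(\mu)}\le\Lambda\,\|du\|_{L^2(\mu)}\qquad\text{for all }u\in C^\infty(M).
\end{equation}
Let $\mathcal H$ be the space of Hermitian $(n+1)\times(n+1)$ matrices with the inner product $g_{\mathcal H}(B,B')=\frac12\tr(BB')$. The map $\iota([v])=vv^*/|v|^2$ embeds $(\CP^n,g_\FS)$ in $\mathcal H$ as a Riemannian submanifold.

\begin{theoremx}\label{thm:B}
Let $(M_j^{2n},g_j)$ be of projective type with $\scal_{g_j}\ge4n(n+1)$ and $\sys(M_j,g_j)\to\pi$. Suppose that \eqref{eq:Sob} holds with $q$ and $\Lambda$ independent of $j$. Then for large $j$ there are smooth maps $f_j\colon M_j\to\CP^n$ of degree $\pm1$ and $F_j\colon M_j\to\mathcal H$ such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\Vol(M_j,g_j)\to\pi^n/n!$.
\item $\|F_j-\iota\circ f_j\|_{L^2}\to0$ and $\|F_j^*g_{\mathcal H}-g_j\|_{L^1}\to0$.
\item $(f_j)_*\mu_j\to\mu_\FS$ in total variation. Moreover, there are Borel sets $\Omega_j$ with $\mu_j(\Omega_j)\to1$ on which $f_j$ is injective and $|f_j^*g_\FS-g_j|\to0$ uniformly.
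\item For every $k$, the $k$-th eigenvalue of the Laplacian of $g_j$ converges to that of $g_\FS$.
\end{enumerate}
\end{theoremx}

One might expect that without \eqref{eq:Sob} a Fubini--Study region survives after cutting along small necks. This is false. For a prime $p>n$, let $\Z_p$ act linearly on $\CP^n$ with weights $0,1,\dots,n$. The quotient $X_p=\CP^n/\Z_p$ is an orbifold with $n+1$ singular points.

\begin{theoremx}\label{thm:C}
Let $n\ge3$ be odd, let $p>n$ be prime and let $\varepsilon>0$. There is a smooth metric $g$ on $\CP^n$ with
\[
 \scal_g\ge4n(n+1),\qquad \sys(\CP^n,g)\ge\pi-\varepsilon,
\]
and there are disjoint open sets $U_1,\dots,U_p$ with the following properties. For some $t\in[1-\varepsilon,1]$, each $(U_a,g)$ is isometric to an open subset of $(X_p,t\,g_\FS)$ whose complement has volume less than $\varepsilon$. The volume of $\CP^n\setminus\bigcup_aU_a$ and the total perimeter of the $U_a$ are less than $\varepsilon$.
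\end{theoremx}

\begin{remark}
Let $p\to\infty$ and $\varepsilon\ll1/p$. The volumes tend to $\pi^n/n!$, yet hypersurfaces of vanishing total area cut the manifold into pieces of vanishing volume. By the isoperimetric inequality of $g_\FS$, no sequence of domains with vanishing boundary area and volume bounded below embeds in $(\CP^n,g_\FS)$ with a uniform bi-Lipschitz constant. So an excision theorem in the style of \cite{DS} cannot hold, even when the volume is almost that of the model. We do not know whether such examples exist for even $n$. The constant $\delta$ in Theorem~\ref{thm:A} comes from a compactness argument and is not explicit.
\end{remark}

Hirsch--Zhang \cite{HZ} used harmonic spinors and Sobolev constants to prove stability of Llarull's theorem. There the map to the model is part of the hypothesis, whereas here it has to be constructed. The spinor $\psi$ behind \eqref{eq:CHZ} is almost parallel. A count in the manner of Kobayashi--Ochiai \cite{KO} shows that the next spin$^c$ structure carries at least $n+1$ harmonic spinors. Dividing them by $\psi$ gives sections $z_\alpha$ of a line bundle, which serve as homogeneous coordinates.

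We have no control on second derivatives of the $z_\alpha$. Instead we replace $\bar z_\alpha\psi$ by a nearby combination of Dirac eigenspinors and show that it satisfies a Killing-type equation up to an $L^2$-small error. This adapts the classical construction of eigenspinors from Killing spinors and eigenfunctions; see \cite{Bar}. It follows that the $z_\alpha$ and their first derivatives form an almost orthogonal matrix. For Theorem~\ref{thm:A}, the almost parallel spinor also makes the Ricci curvature positive on average along the heat flow, which bounds the diameter.

\medskip

Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:general} treats almost equality in terms of comass, with no assumption on $b_2$. Section~\ref{sec:applications} deduces Theorems~\ref{thm:A} and~\ref{thm:B} and constructs the metrics of Theorem~\ref{thm:C}.

\section{Notation and conventions}\label{sec:notation}

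\subsection{Comass}
The comass $\|\eta\|_*$ of a $2$-form is the supremum of $|\eta(e,e')|$ over orthonormal pairs. An \emph{almost extremal sequence} consists of closed connected oriented Riemannian $2n$-manifolds $(M,g)=(M_j,g_j)$ with the following data:
\begin{itemize}
\item a class $x\in H^2(M;\Z)$ with $d:=\ip{x^n}{[M]}\ne0$;
\item a spin$^c$ structure whose Chern class equals $k_0x$ modulo torsion, for some $k_0\in\Z$;
\item a closed $2$-form $\eta$ with $[\eta]=\pi x_\R$ and $\|\eta\|_*\le1$;
\item numbers $0\le\delta=\delta_j\to0$ such that $W:=\tfrac14\scal_g-n(n+1)+\delta\ge0$.
\end{itemize}
We suppress the index $j$. Unless a measure is indicated, integrals and $L^p$-norms refer to $\mu$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$-norm and the $L^2$-product. In an identity between sections, $o(1)$ denotes a term tending to zero in $L^2$ unless stated otherwise. Constants $C$ do not depend on $j$. Hermitian products are linear in the first slot, $g$ is extended complex bilinearly, and $\Delta=\operatorname{div}\nabla$.

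\subsection{Spin$^c$ structures and Dirac operators}
As in \cite{CHZ}, the curvature of a line bundle represents $2\pi\iu\,c_1$. Let $L$ be the Hermitian line bundle with $c_1(L)=x$, equipped with a connection of curvature $2\iu\eta$. Twisting by powers of $L$ gives spinor bundles $S_k$ for $k\equiv k_0\bmod 2$. They satisfy $S_{k+2}=S_k\otimes L$, and we choose the connections so that the determinant line of $S_k$ has curvature $2\iu k\eta$.

Let $c$ denote Clifford multiplication, with $c(X)^2=-|X|^2$, and put $\Theta=\iu\,c(\eta)$. The Dirac operator $D=D_k$ of $S_k$ satisfies
\begin{gather}
 \operatorname{ind}D_k^+=P(k):=\ip{e^{kx/2}\hat A(TM)}{[M]},\label{eq:index}\\
 D_k^2=\nabla^*\nabla+W-\delta+V_k,\qquad V_k:=n(n+1)+k\Theta;\label{eq:Lich}
\end{gather}
see \cite[Appendix~D]{LM}. Since $[\Theta,c(X)]=2\iu\,c(\iota_X\eta)$, the contracted curvature identity \cite[\S3.1]{Fri} reads
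\begin{equation}\label{eq:Ricci}
 c(\Ric X)s=k\,[\Theta,c(X)]s+2\sum_a c(e_a)R^{S_k}(e_a,X)s .
\end{equation}
For complex vectors $v,v'$ the Clifford relations give
\begin{equation}\label{eq:polar}
 \ip{c(v)\psi}{c(v')\psi}+\ip{c(\bar v')\psi}{c(\bar v)\psi}=2g(v,\bar v')|\psi|^2 .
\end{equation}

\subsection{Sobolev bounds}\label{ss:tame}
Assume \eqref{eq:Sob}. Then the Poincar\'e inequality holds with constant $\Lambda$, and $\|e^{\Delta}\|_{L^2\to L^\infty}\le C$ by \cite[\S2.4]{Dav}. For fixed $k$ the potential in \eqref{eq:Lich} is bounded below, so $|e^{-D^2}s|\le Ce^{\Delta}|s|$ by \cite{HSU}.

Call a sequence of spinors $s$ \emph{tame} if $\|s\|_\infty$, $\|\nabla s\|$ and $\int W|s|^2$ are bounded. The preceding estimates and \eqref{eq:Lich} show that an $L^2$-bounded sequence in the spectral subspace $\{D^2\le4n+1\}$ is tame. Likewise, normalized Laplace eigenfunctions with bounded eigenvalues are uniformly bounded.

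\section{A general stability result for the comass inequality}\label{sec:general}

We need a quantitative form of the equality case of \cite[Lemma~3.1]{CHZ}.

\begin{lemma}\label{lem:clifford}
Let $\eta$ be a $2$-form of comass at most one on an oriented Euclidean space of dimension $2n$, and let $\Theta=\iu\,c(\eta)$ act on the spinor module. Then $|\Theta|\le n$. If $\psi\ne0$ and $r=|(\Theta+n)\psi|/|\psi|$, the following hold with $C=C(n)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\ip{\Theta s}{s}\ge(2-n-Cr)|s|^2$ for all $s\perp\psi$.
\item $\bigl|[\Theta,c(X)]\psi-2c(X)\psi\bigr|\le Cr|X||\psi|$ for all vectors $X$.
\item If $\psi$ has pure chirality and $r<1$, then $|\eta^n/n!-\sigma\,\mathrm{vol}|\le Cr$, where $\sigma=\pm1$ depends only on $n$ and the chirality.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\sum\lambda_l\,e^{2l-1}\wedge e^{2l}$ in an orthonormal basis, with $0\le\lambda_l\le1$. Then $\Theta=\sum\lambda_lA_l$, where the $A_l=\iu\,c(e_{2l-1})c(e_{2l})$ are commuting self-adjoint involutions with one-dimensional joint eigenspaces. In particular $|\Theta|\le n$.

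Put $\Theta_0=\sum A_l$ and $a=\sum(1-\lambda_l)$. Since $\Theta+n\ge a$, we have $|\Theta-\Theta_0|\le a\le r$, and hence $|(\Theta_0+n)\psi|\le2r|\psi|$. The spectrum of $\Theta_0+n$ is $\{0,2,\dots,2n\}$ and its kernel is a line $\ell$. Thus $\operatorname{dist}(\psi,\ell)\le r|\psi|$.

Now $\Theta_0\ge2-n$ on $\ell^\perp$, and $[\Theta_0,c(X)]=2c(X)$ on $\ell$. This gives (a) and (b). If $r<1$, then $\psi\not\perp\ell$, so $\psi$ and $\ell$ have the same chirality. The chirality of $\ell$ determines the orientation of the basis, which gives (c).
\end{proof}

The next count also underlies the inequality \eqref{eq:CHZ} for manifolds of projective type.

\begin{lemma}\label{lem:index}
If $\delta<n$, then $k_0\equiv n+1\bmod2$, $P(n+1)=d$ and $P(n+3)=(n+1)d$.
\end{lemma}

\begin{proof}
The polynomial $P$ has degree $n$ and leading coefficient $d/(2^nn!)$. For $|k|\le n$ with $k\equiv k_0$, formula \eqref{eq:Lich} gives $D_k^2\ge n-\delta>0$, so $P(k)=0$. If $k_0\equiv n$, this produces $n+1$ zeros, which is impossible. Hence $k_0\equiv n+1$, and the zeros of $P$ are $-n+1,-n+3,\dots,n-1$. This determines $P$.
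\end{proof}

\subsection{The case of a Sobolev bound}

\begin{theorem}\label{thm:general}
Suppose that an almost extremal sequence satisfies \eqref{eq:Sob} with fixed $q>2$ and $\Lambda$. Then $|d|=1$ for large $j$, and all conclusions of Theorem~\ref{thm:B} hold.
\end{theorem}

The proof occupies this subsection. By Lemma~\ref{lem:index} there is a harmonic spinor $\psi\in\Gamma(S_{n+1})$ of pure chirality with $\|\psi\|=1$. It is tame, and \eqref{eq:Lich} gives
\[
 \|\nabla\psi\|^2+\int W|\psi|^2+(n+1)\int\ip{(\Theta+n)\psi}{\psi}=\delta .
\]
Using $0\le\Theta+n\le2n$, Kato's inequality and the Poincar\'e inequality, we obtain
\begin{equation}\label{eq:psi}
 \nabla\psi=o(1),\qquad\int W|\psi|^2\to0,\qquad(\Theta+n)\psi=o(1),\qquad|\psi|=1+o(1).
\end{equation}
In particular, the quantity $r$ of Lemma~\ref{lem:clifford} tends to zero in measure. We will often use that a uniformly bounded sequence which tends to zero in measure does so in $L^2$.

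Let $\varphi\in\Gamma(S_{n+3})$ be harmonic with $\|\varphi\|=1$, and put $z=\ip{\varphi}{\psi}\in\Gamma(L)$. Then $\|z\|_\infty$ and $\|\nabla z\|$ are bounded.

\begin{lemma}\label{lem:section}
We have $\varphi=z\psi+o(1)$ and $c(\nabla z)\psi=o(1)$. Moreover, uniformly in $w\in\Gamma(L)$,
\begin{equation}\label{eq:weak}
 |(\nabla z,\nabla w)-2n(z,w)|\le o(1)\bigl(\|w\|_\infty+\|\nabla w\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=|\psi|^2-\psi\otimes\psi^*$, acting on $S_{n+1}\otimes L$. Then $\Pi\ge0$, $\Pi^2=|\psi|^2\Pi$ and $\nabla\Pi=o(1)$. Pairing $D^2\varphi=0$ with $\Pi\varphi$ gives
\[
 (\nabla\varphi,\Pi\nabla\varphi)+\int W\ip{\varphi}{\Pi\varphi}+\Real\,(V_{n+3}\varphi,\Pi\varphi)\to0 .
\]
Write $|\psi|^2\varphi=\Pi\varphi+z\psi$, where $\Pi\varphi\perp\psi$. By \eqref{eq:psi}, $V_{n+3}\psi=-2n\psi+o(1)$. Since $n(n+1)+(n+3)(2-n)=6$, Lemma~\ref{lem:clifford}(a) shows that the third term is at least $6\|\Pi\varphi\|^2-o(1)$. The first two terms are nonnegative. Hence $\Pi\varphi=o(1)$ and $\Pi\nabla\varphi=o(1)$, that is,
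\[
 \varphi=z\psi+o(1),\qquad|\psi|^2\nabla\varphi=\nabla z\otimes\psi+o(1).
\]
Clifford contraction of the second identity gives $c(\nabla z)\psi=o(1)$, because $D\varphi=0$.

Up to errors of the size allowed in \eqref{eq:weak}, we now have
\[
 (\nabla z,\nabla w)=(\nabla\varphi,\nabla(w\psi))=-\bigl((W-\delta+V_{n+3})\varphi,w\psi\bigr)=2n(z,w).
\]
Here the term containing $W$ is at most $\|w\|_\infty(\int W|\varphi|^2)^{1/2}(\int W|\psi|^2)^{1/2}$.
\end{proof}

Put $\zeta=\bar z\psi\in\Gamma(S_{n-1})$. This spinor is tame, and $D\zeta=c(\nabla\bar z)\psi$. The following lemma takes the place of a Hessian estimate for $z$.

\begin{lemma}\label{lem:killing}
There is a tame sequence $\chi\in\Gamma(S_{n-1})$ such that
\[
 \chi=c(\nabla\bar z)\psi+o(1),\qquad D\chi=4n\zeta+o(1),\qquad\nabla\chi=-2c(\cdot)\zeta+o(1).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma(S_{n-1})$ be tame and put $w=\ip{\psi}{\xi}\in\Gamma(L)$. By \eqref{eq:psi} and \eqref{eq:weak},
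\[
 (\nabla\zeta,\nabla\xi)=\overline{(\nabla z,\nabla w)}+o(1)=2n(\zeta,\xi)+o(1).
\]
Also $V_{n-1}\zeta=2n\zeta+o(1)$ and $\int W\ip{\zeta}{\xi}\to0$. Therefore
\begin{equation}\label{eq:quasi}
 (D\zeta,D\xi)-4n(\zeta,\xi)\to0\qquad\text{for every tame }\xi .
\end{equation}
Let $\zeta'$ be the projection of $\zeta$ to $\{D^2\le4n+1\}$. By Section~\ref{ss:tame}, the spinors $\zeta'$, $D\zeta'$ and $D^2\zeta'$ are tame. The choice $\xi=(D^2-4n)\zeta'$ in \eqref{eq:quasi} gives $D^2\zeta'=4n\zeta'+o(1)$. The choice $\xi=\zeta-\zeta'$ gives $\|D\xi\|^2-4n\|\xi\|^2\to0$. For this $\xi$ we also have $\|D\xi\|^2\ge(4n+1)\|\xi\|^2$, so both $\xi$ and $D\xi$ are $o(1)$.

Set $\chi=D\zeta'$. The first two assertions follow, and $\|\chi\|^2=4n\|\zeta\|^2+o(1)$. The chirality of $\chi$ is opposite to that of $\psi$, so $\chi\perp\psi$ pointwise. Lemma~\ref{lem:clifford}(a) gives $(V_{n-1}\chi,\chi)\ge(4n-2)\|\chi\|^2-o(1)$. By \eqref{eq:Lich} and $W\ge0$,
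\[
 \|\nabla\chi\|^2\le16n^2\|\zeta\|^2-4n(4n-2)\|\zeta\|^2+o(1)=8n\|\zeta\|^2+o(1).
\]
Consequently
\[
 \|\nabla\chi+2c(\cdot)\zeta\|^2=\|\nabla\chi\|^2-4\Real\,(D\chi,\zeta)+8n\|\zeta\|^2\le o(1).\qedhere
\]
\end{proof}

Fix $N$, and suppose that $\varphi_1,\dots,\varphi_N\in\ker D_{n+3}$ are orthonormal. Let $z_\alpha,\zeta_\alpha,\chi_\alpha$ be the associated sections, and put
\[
 Z=(n+1)^{-1/2}(z_1,\dots,z_N)\in\Gamma(L\otimes\C^N).
\]
In a unit frame of $L$ and an orthonormal frame $e_a$ of $TM$, let $A$ be the real $2N\times(2n+2)$ matrix with columns
\[
 Z,\quad\iu Z,\quad\nabla_1Z,\ \dots,\ \nabla_{2n}Z\in\C^N=\R^{2N}.
\]
A change of frames multiplies $A$ on both sides by orthogonal matrices.

\begin{lemma}\label{lem:frame}
We have $AA^T\to\mathrm{Id}$ in measure, and thus $N\le n+1$. If $N=n+1$, then $AA^T$ and $A^TA$ tend to $\mathrm{Id}$ in $L^1$.
\end{lemma}

\begin{proof}
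Consider the functions $G_{\alpha\beta}=\ip{\zeta_\alpha}{\zeta_\beta}+\frac14\ip{\chi_\alpha}{\chi_\beta}$. For unit vectors $X$, formula \eqref{eq:polar} and Lemmas~\ref{lem:section} and~\ref{lem:killing} give
\[
 \ip{\chi_\alpha}{c(X)\psi}=2|\psi|^2\nabla_X\bar z_\alpha+o(1).
\]
Since $\psi$, $z_\alpha$ and $\chi_\alpha$ are uniformly bounded, it follows that
\begin{align*}
 X\ip{\zeta_\alpha}{\zeta_\beta}&=|\psi|^2\,\nabla_X(\bar z_\alpha z_\beta)+o(1),\\
 X\ip{\chi_\alpha}{\chi_\beta}&=-2\ip{c(X)\zeta_\alpha}{\chi_\beta}-2\ip{\chi_\alpha}{c(X)\zeta_\beta}+o(1)
 =-4|\psi|^2\,\nabla_X(\bar z_\alpha z_\beta)+o(1).
\end{align*}
Thus $\|dG_{\alpha\beta}\|\to0$. Moreover $(\zeta_\alpha,\zeta_\beta)=(z_\beta\psi,z_\alpha\psi)\to\delta_{\alpha\beta}$ and $(\chi_\alpha,\chi_\beta)=(D\chi_\alpha,\zeta_\beta)+o(1)\to4n\delta_{\alpha\beta}$. By the Poincar\'e inequality, $G_{\alpha\beta}=(n+1)\delta_{\alpha\beta}+o(1)$.

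Now apply \eqref{eq:polar} with $(v,v')=(\nabla\bar z_\alpha,\nabla\bar z_\beta)$ and with $(v,v')=(\nabla z_\alpha,\nabla\bar z_\beta)$. Using $c(\nabla z_\alpha)\psi=o(1)$, we find that in measure
\[
 \bar Z_\alpha Z_\beta+\tfrac12g(\nabla\bar Z_\alpha,\nabla Z_\beta)\to\delta_{\alpha\beta},\qquad g(\nabla Z_\alpha,\nabla Z_\beta)\to0 .
\]
For $v\in\C^N$ we have
\[
 |A^Tv|^2=|\ip vZ|^2+\tfrac12\sum_a|\ip v{\nabla_aZ}|^2+\tfrac12\Real\sum_a\ip v{\nabla_aZ}^2 .
\]
Hence $AA^T\to\mathrm{Id}$ in measure, and comparing ranks gives $N\le n+1$.

If $N=n+1$, then $A$ is square, so $A^TA\to\mathrm{Id}$ in measure as well. In particular $|\nabla Z|^2\to2n$ in measure. By \eqref{eq:weak}, $\|\nabla Z\|^2=2n\|Z\|^2+o(1)\to2n$. Therefore $|\nabla Z|^2\to2n$ in $L^1$. So $|A|^2$ is uniformly integrable, and both convergences hold in $L^1$.
\end{proof}

To pass from almost isometry to almost bijectivity we use a variant of Allard's strong constancy lemma \cite{All}; compare also \cite{DPR}.

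\begin{lemma}\label{lem:allard}
Let $Y$ be a closed connected Riemannian manifold with normalized volume measure $m$. Let $\nu_j\ge0$ be measures of bounded mass on $Y$ such that
\[
 \Bigl|\int\Delta u\,d\nu_j\Bigr|\le C\|u\|_{C^0}+\varepsilon_j\|u\|_{C^2}\qquad\text{for all }u\in C^\infty(Y),
\]
where $\varepsilon_j\to0$. Then a subsequence converges in total variation to $h\,m$ for some $h\in L^1(Y)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\Delta\nu_j=\sigma_j+\sum_lQ_l\tau_{j,l}$. Here the $Q_l$ are finitely many fixed differential operators of order at most two, and $\sigma_j,\tau_{j,l}$ are measures with $\|\sigma_j\|\le C$ and $\|\tau_{j,l}\|\le C\varepsilon_j$. Applying the Green operator $\mathcal G$ gives
\[
 \nu_j=h_j+\sum_l\mathcal GQ_l\tau_{j,l},\qquad h_j=\nu_j(Y)+\mathcal G\sigma_j .
\]
Since $\mathcal G$ is compact from measures to $L^1$, we may assume that $h_j\to h$ in $L^1$. Then $\nu_j\to h\,m$ as distributions, so $h\ge0$ and the masses converge.

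The operators $e^{t\Delta}\mathcal GQ_l$, $0<t\le1$, form a bounded family of pseudodifferential operators of order zero. They are therefore uniformly of weak type $(1,1)$; see \cite[Chapter~13, \S5]{Tay}. So for $s>0$ we have $|e^{t\Delta}(\nu_j-h_j)|\le s$ outside a set of measure at most $C\varepsilon_j/s$. On that set we use $(h-e^{t\Delta}\nu_j)_+\le h$, which holds because $\nu_j\ge0$. Letting $t\to0$ yields
\[
 \|(h\,m-\nu_j)_+\|\le\|h-h_j\|_{L^1}+s+\sup_{m(E)\le C\varepsilon_j/s}\int_Eh\,dm .
\]
Thus the left-hand side tends to zero. Together with the convergence of the masses, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:index}, $\dim\ker D_{n+3}\ge(n+1)|d|$. Lemma~\ref{lem:frame} excludes $N=n+2$ along any subsequence. Hence $|d|=1$ for large $j$, and we take $N=n+1$.

\emph{Proof of} (i). By Lemma~\ref{lem:clifford}(c), the ratio of $\eta^n/n!$ to the volume form differs from a constant sign by a bounded function tending to zero in measure. Since $\int_M\eta^n=\pm\pi^n$, the volumes tend to $\pi^n/n!$.

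\emph{Proof of} (ii). The bundle $L\otimes\C^{n+1}$ has real rank greater than $\dim M$. After a perturbation tending to zero in $C^1$, which preserves \eqref{eq:weak} and Lemma~\ref{lem:frame}, the section $Z$ has no zeros. Define $f=[Z]$ and $F=ZZ^*$. Since $f^*\mathcal O(1)\cong L$, the degree of $f$ is $d=\pm1$. We have $F-\iota\circ f=(|Z|^2-1)\,\iota\circ f=o(1)$, and
\[
 F^*g_{\mathcal H}(X,X)=|Z|^2|\nabla_XZ|^2+\Real\ip{\nabla_XZ}{Z}^2 .
\]
So (ii) follows from Lemma~\ref{lem:frame}.

\emph{A weak equation on $\CP^n$.} Fix a function $\beta\in C_c^\infty(0,\infty)$ equal to one near $1$. For $u\in C^\infty(\CP^n)$ put $U(v)=\beta(|v|)u([v])$ on $\C^{n+1}$. Let $b$ be a real eigenfunction on $M$ with $-\Delta b=\lambda b$, $\|b\|=1$ and $\lambda\le C$. Since $U$ is $S^1$-invariant, $w=b\,(\operatorname{grad}U)(Z)$ is a section of $L\otimes\C^{n+1}$, and $\|w\|_\infty+\|\nabla w\|\le C\|u\|_{C^2}$. The real part of \eqref{eq:weak}, summed over the components, gives
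\[
 \lambda\int b\,U(Z)+\int b\sum_a\Hess U(\nabla_aZ,\nabla_aZ)=2n\int b\,dU_Z(Z)+o(1)\|u\|_{C^2}.
\]
For $|v|$ near $1$, the quantities $dU_v(v)$, $\Hess U_v(v,v)$ and $\Hess U_v(\iu v,\iu v)$ vanish, and $\tr\Hess U_v=|v|^{-2}(\Delta u)([v])$. Since $AA^T\to\mathrm{Id}$ in $L^1$, we obtain
\begin{equation}\label{eq:push}
 \Bigl|\int_{\CP^n}(\Delta u+\lambda u)\,d\,f_*(b\mu)\Bigr|\le o(1)\|u\|_{C^2},
\end{equation}
uniformly in $u$.

\emph{Proof of} (iii). Take $b=1$ and $\lambda=0$. By Lemma~\ref{lem:allard}, every subsequence of $f_*\mu$ has a further subsequence converging in total variation. The limit density is harmonic, hence equal to one.

Choose $t_j\to0$ so slowly that the open sets $\Omega'=\{|A^TA-\mathrm{Id}|<t_j\}$ satisfy $\mu(\Omega')\to1$. On $\Omega'$ we have $|f^*g_\FS-g|\le Ct_j$. Let $\mathfrak n(y)$ be the number of preimages of $y$ in $\Omega'$. By (i) and the area formula, $f_*(\mu|_{\Omega'})$ has density $(1+o(1))\,\mathfrak n$ with respect to $\mu_\FS$, with a uniform error. Hence $\mathfrak n\to1$ in $L^1$. As $\mathfrak n$ is integer valued, the sets $\Omega=\Omega'\cap f^{-1}\{\mathfrak n=1\}$ have the required properties.

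\emph{Proof of} (iv). For fixed $u$, Lemma~\ref{lem:frame} and (iii) show that the $L^2$-norms of $U(Z)$ and $d(U(Z))$ tend to those of $u$ and $du$. The min-max principle gives $\limsup\lambda_k(g_j)\le\lambda_k(g_\FS)$.

Conversely, let $b_0,\dots,b_k$ be the first orthonormal eigenfunctions of $g_j$. They are bounded by some constant $C$. By \eqref{eq:push}, Lemma~\ref{lem:allard} applies to $f_*((b_l+C)\mu)$. So along a subsequence the eigenvalues converge, and $f_*(b_l\mu)\to v_l\,\mu_\FS$ in total variation. By \eqref{eq:push}, $v_l$ satisfies the eigenvalue equation with the limiting eigenvalue. By (iii), the bounded functions $b_l\circ(f|_\Omega)^{-1}$, extended by zero, converge to $v_l$ in $L^1$ and hence in $L^2$. Thus $v_0,\dots,v_k$ are orthonormal, and $\liminf\lambda_k(g_j)\ge\lambda_k(g_\FS)$.
\end{proof}

\subsection{The case of a Ricci bound}
We combine \eqref{eq:Ricci} with the Bakry--\'Emery interpolation argument; see \cite[\S3.2]{BGL}. No Sobolev inequality is assumed here.

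\begin{proposition}\label{prop:diam}
If an almost extremal sequence satisfies $\Ric\ge-\Lambda$, then its diameters are bounded.
\end{proposition}

\begin{proof}
Let $\psi\in\ker D_{n+1}$ satisfy $\max|\psi|=|\psi(o)|=1$. Put $E=|\nabla\psi|^2+\frac12|(\Theta+n)\psi|^2$ and $\mathsf P_t=e^{t\Delta}$. By \eqref{eq:Lich}, $\Delta|\psi|^2\ge2E-2\delta$. Hence
\[
 1\ge\mathsf P_t|\psi|^2(o)\ge1+2\int_0^t\mathsf P_sE(o)\,ds-2\delta t .
\]
Fix $R>0$ and $\tau=\min\{\frac12,\frac1{2\Lambda}\}$. The Li--Yau Harnack inequality \cite{LY} gives $\mathsf P_su(y)\le C\,\mathsf P_{s+1}u(o)$ for $u\ge0$, $s\in[\tau,1]$ and $y\in\bar B_R(o)$. Therefore, uniformly in such $y$,
\begin{equation}\label{eq:small}
 \int_\tau^1\mathsf P_s\bigl(E+1-|\psi|^2\bigr)(y)\,ds\to0 .
\end{equation}
Let $H=H_s(y,\cdot)$ be the heat kernel, taken with respect to $\mu$. Integrating the Li--Yau gradient estimate gives $\int|\nabla H|^2/H\le C$ for $s\in[\tau,1]$.

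Let $h$ be a smooth $1$-Lipschitz function with $|h-\operatorname{dist}(o,\cdot)|\le1$. Put $X=\nabla\mathsf P_{1-s}h$ and $\Phi(s)=\mathsf P_s|X|^2(y)$. Then $|X|\le e^\Lambda$ and $\Phi(1)\le1$, and Bochner's formula gives
\[
 \Phi'(s)=2\int H\bigl(|\nabla X|^2+\Ric(X,X)\bigr).
\]
In particular,
\begin{equation}\label{eq:rough}
 \int_0^1\!\int H|\nabla X|^2\,ds\le C,\qquad\Phi(0)\le e^{2\Lambda\tau}\Phi(\tau)\le e\,\Phi(\tau).
\end{equation}

Apply \eqref{eq:Ricci} to $\psi$, pair it with $Hc(X)\psi$ and take real parts. In the curvature term, integrate one derivative of $\psi$ by parts. Together with Lemma~\ref{lem:clifford}(b), this gives
\[
 \int H|\psi|^2\Ric(X,X)\ge2(n+1)\int H|\psi|^2|X|^2-C\int\Bigl(\sqrt E\,\bigl(H+|\nabla H|+H|\nabla X|\bigr)+HE\Bigr).
\]
Also $\Ric(X,X)\ge|\psi|^2\Ric(X,X)-\Lambda(1-|\psi|^2)|X|^2$. By the Cauchy--Schwarz inequality, \eqref{eq:small} and \eqref{eq:rough}, we conclude that $\Phi'\ge4(n+1)\Phi-\rho$ on $[\tau,1]$, with $\int_\tau^1|\rho|\to0$. Thus $\Phi(\tau)\le e^{-4}+o(1)$ and $\Phi(0)\le e^{-3}+o(1)$. For large $j$ it follows that
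\[
 |\nabla\mathsf P_1h|\le\tfrac12\qquad\text{on }\bar B_R(o).
\]

On the other hand, Laplacian comparison bounds the first moment of the heat kernel at time one. Hence $|\mathsf P_1h-\operatorname{dist}(o,\cdot)|\le C_0$ with $C_0=C_0(n,\Lambda)$. Choose $R=5C_0$. A point at distance $R$ from $o$ would give $R-2C_0\le R/2$, which is false. So $M=B_R(o)$ for large $j$.
\end{proof}

\section{Geometric applications}\label{sec:applications}

\subsection{Stable norm and stability}
If $b_2(M)=1$, Federer's duality shows that the infimum of $\|\eta\|_*$ over closed forms representing $\pi x_\R$ equals $\pi/\sys(M,g)$; see \cite[Corollary~4.2]{CHZ}.

Suppose that $(M_j,g_j)$ are of projective type, with $\scal_{g_j}\ge4n(n+1)$ and $\sys(M_j,g_j)\ge\pi-o(1)$. We can then choose representatives $\eta_j$ with $\|\eta_j\|_*\le t_j$, where $1\le t_j\to1$. The Chern class of any spin$^c$ structure on $M_j$ is a multiple of $x$ modulo torsion. So the metrics $t_jg_j$ form an almost extremal sequence. The factors $t_j$ change the constant $\Lambda$ by a bounded amount and do not affect the conclusions.

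\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:general} to the rescaled sequence.
\end{proof}

\subsection{Differentiable rigidity}
We use two known results. The first is due to Li--Wang \cite{LW}: a surjective $1$-Lipschitz map between noncollapsed Ricci limit spaces of the same dimension and the same finite volume is an isometry. The second is due to Cheeger--Colding \cite[Theorem~A.1.12]{CC97}: if closed $m$-manifolds with a uniform lower Ricci bound converge to a closed smooth Riemannian $m$-manifold, they are eventually diffeomorphic to it.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that there is a sequence of counterexamples with $\delta\to0$. By Proposition~\ref{prop:diam} their diameters are bounded. Together with the Ricci bound, this gives \eqref{eq:Sob} with uniform constants \cite[Chapter~5]{SC}. So Theorem~\ref{thm:general} applies.

By (i) the sequence does not collapse. A subsequence converges in the measured Gromov--Hausdorff sense to a compact length space $(Y,\mu_Y)$, where $\mu_Y$ is the normalized Hausdorff measure. By volume convergence \cite[Theorem~5.9]{CC97}, $Y$ has volume $\pi^n/n!$.

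By (ii), $(|dF_j|_{\mathrm{op}}-1)_+\to0$ in $L^1$. The segment inequality \cite[Theorem~2.11]{CC96} therefore yields
\[
 \iint\bigl(|F_j(y)-F_j(y')|-\operatorname{dist}(y,y')\bigr)_+\,d\mu_j(y)\,d\mu_j(y')\to0 .
\]
The maps $F_j$ are uniformly bounded. After passing to a further subsequence, the measures $(\mathrm{id},F_j)_*\mu_j$ converge to a measure $\gamma$ on $Y\times\mathcal H$. By (ii) and (iii), its marginals are $\mu_Y$ and $\iota_*\mu_\FS$. Any two points $(y,B)$ and $(y',B')$ in the support of $\gamma$ satisfy $|B-B'|\le\operatorname{dist}(y,y')$. Hence this support is the graph of a $1$-Lipschitz map from $Y$ onto $\iota(\CP^n)$.

Since $Y$ is a length space, the map is also $1$-Lipschitz for the intrinsic distance of $g_\FS$. The two spaces have equal volume, so it is an isometry. Thus the subsequence converges to $(\CP^n,g_\FS)$ and is eventually diffeomorphic to $\CP^n$. This is a contradiction.
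\end{proof}

\subsection{Almost extremal metrics that break up}
We first record that the Gromov--Lawson construction \cite{GL} can be carried out with control on comass and volume.

\begin{lemma}\label{lem:surgery}
Let $(N^m,g)$ be closed with $\scal_g>\sigma$. Let $L\to N$ be a Hermitian line bundle with a connection of curvature $2\iu\eta$, where $\|\eta\|_*<\kappa$. Let $N'$ be obtained by surgery along a $k$-sphere $\Sigma$ of codimension $q\ge3$, and suppose that $L$ extends over the trace. Then $N'$ carries a metric and a connection satisfying the same two strict inequalities. They agree with the old ones outside an arbitrarily thin tube around $\Sigma$, and the new part has arbitrarily small volume.
\end{lemma}

\begin{proof}
Let $r$ be the distance to $\Sigma$ and $\varpi$ the normal projection. Choose a cutoff function $\lambda(r)\in[0,1]$ that vanishes near $0$, equals $1$ for $r\ge r_1$, and has $r|\lambda'|$ small. The map $\exp v\mapsto\exp(\lambda(|v|)v)$ on normal vectors extends by the identity to $N$. For small $r_1$ its Lipschitz constant is arbitrarily close to one. Pulling back by this map, we may assume that the connection is pulled back by $\varpi$ on some tube $\{r\le r_0\}$.

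Next bend this tube into $N\times\R$ along a plane curve. Let $\theta$ be the angle between the curve and the negative $r$-axis, and let $\dot\theta$ be its derivative with respect to arc length. Where $\dot\theta\ge0$, the induced scalar curvature is at least
\[
 \scal_g+\frac{(q-1)(q-2)-Cr}{r^2}\sin^2\theta-\frac{2(q-1)+Cr}{r}\,\dot\theta\sin\theta ;
\]
see \cite[\S3]{EF}. Take $\sin\theta=(r_*/r)^{1/4}$, so that $\dot\theta=\sin\theta/(4r)$. For small $r_0$ the expression above is at least $\scal_g$. Cutting off $\theta$ on $[r_0/2,r_0]$ costs arbitrarily little as $r_*\to0$. At the other end, reduce $\dot\theta$ to zero as $\theta$ reaches $\pi/2$. The curve has length $O(r_0)$, so the bent part has volume $O(r_0^q)$. It ends in a cylinder over a distance tube of some radius $\rho\le r_*$. The projection to $N$ is $1$-Lipschitz, so the pulled back connection retains its comass bound.

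After rescaling by $\rho^{-2}$, the metric of this tube is $O(\rho)$-close in $C^2$ to the rescaled product $g|_\Sigma+\rho^2g_{S^{q-1}}$. Interpolate between the two metrics on a cylinder of length one. There $\scal\ge\rho^{-2}$ for small $\rho$, and $\varpi$ is $(1+O(\rho))$-Lipschitz.

Finally, extend the connection from $\Sigma$ over the core disc $D^{k+1}$, keeping it constant in a collar. Choose a metric on the disc that is the product with $g|_\Sigma$ near the boundary. Enlarging it conformally away from the boundary makes the comass less than $\kappa$. These choices do not depend on $\rho$. Attach the product $D^{k+1}\times S^{q-1}(\rho)$. For small $\rho$ it has scalar curvature greater than $\sigma$, and together with the cylinder it has volume $O(\rho^{q-1})$.
\end{proof}

When $k=0$ all choices are radial. Hence the lemma holds equivariantly for connected sums at fixed points of a finite group, provided that the tangent representations and the actions on the fibres of $L$ match.

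\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a small $\varepsilon'>0$, and put $\sigma=4n(n+1)(1-\varepsilon')$ and $\kappa=1+\varepsilon'$. Write $h=c_1(\mathcal O(1))$.

\emph{Step 1: gluing the orbifolds.} The action of $\Z_p$ on $\CP^n$ is free outside the coordinate points $y_0,\dots,y_n$. For $a\in\Z_p$, let $A_a$ be $(\CP^n,g_\FS)$ with the bundle $\mathcal O(1)$ and its standard connection, whose form $\eta$ has comass one. Lift the action to this bundle so that it has weight $a-l$ on the fibre over $y_l$.

For $b\in\Z_p$, let $B_b$ be $\CP^n$ with the opposite orientation and a very small multiple of $g_\FS$. Give it the trivial flat line bundle, on which $\Z_p$ acts with weight $b$.

For all $a$ and $l$, join $y_l\in A_a$ to $y_l\in B_{a-l}$ by an equivariant connected sum. The tangent representations agree, the orientations are opposite, and the weights on the fibres match. Each fixed point is used exactly once. We obtain a closed oriented manifold $\widetilde N$ with a free $\Z_p$-action and an equivariant line bundle. By Lemma~\ref{lem:surgery}, the quotient $N=\widetilde N/\Z_p$ carries a metric with $\scal>\sigma$ and a line bundle $L$ with $\|\eta\|_*<\kappa$. Up to a set of arbitrarily small volume, $N$ consists of the $p$ copies $A_a/\Z_p$ of $X_p$.

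\emph{Step 2: the bordism class.} Since $n$ is odd, $\CP^n$ and $\widetilde N$ are spin. Since $p$ is odd, the transfer shows that $N$ is spin. Fix a spin structure on $N$ and lift it to $\widetilde N$. Cutting the necks gives
\[
 [\widetilde N,L]=p\,[\CP^n,h]-p\,[\CP^n,0]\quad\text{in }\Omega:=\Omega^{\mathrm{spin}}_{2n}(\CP^\infty).
\]
The group $\Omega$ has no odd torsion. Indeed, after inverting $2$ the Atiyah--Hirzebruch spectral sequence is free and concentrated in even degrees.

The covering $\widetilde N\to N$ and the trivial $p$-fold covering define two classes in $\Omega^{\mathrm{spin}}_{2n}(\CP^\infty\times B\Z_p)$ with the same image in $\Omega$. They therefore differ by $p$-primary torsion. Passing to the total space of the covering is a homomorphism to $\Omega$, so $[\widetilde N,L]=p\,[N,L]$. It follows that
\[
 [N,L]+[\CP^n,0]=[\CP^n,h].
\]
Let $N'$ be the disjoint union of $N$ and a very small Fubini--Study $\CP^n$ carrying the trivial bundle.

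\emph{Step 3: recovering $\CP^n$.} The map $\CP^n\to B\mathrm{Spin}\times\CP^\infty$ given by the spin structure and $h$ is $2$-connected, and $2n\ge6$. By the standard handle argument of \cite{GL} (see the proof of \cite[Theorem~1.5]{EF}), $(\CP^n,h)$ is obtained from $N'$ by finitely many surgeries of codimension at least three. The line bundle extends over their traces. A surgery along the empty sphere, should one occur, adds a small round sphere with the trivial bundle.

Apply Lemma~\ref{lem:surgery} to each surgery. We obtain a metric on $\CP^n$ with $\scal>\sigma$ and a closed form representing $\pi h$ with comass less than $\kappa$. Let $U_a$ be the interior of the part of $A_a/\Z_p$ that lies outside all the tubes used. These tubes surround submanifolds of codimension at least three. So their volumes and boundary areas can be made arbitrarily small, as can the volumes of the new parts.

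Finally, multiply the metric by $t=1-\varepsilon'$. Then $\scal\ge4n(n+1)$, and duality gives $\sys\ge\pi(1-\varepsilon')/(1+\varepsilon')$. For small $\varepsilon'$ all assertions follow.
\end{proof}

\end{document}
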